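\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hn}{\widehat\nabla}

\title{Null Killing fields on closed Lorentzian manifolds:\\
the equicontinuity conjecture and the horocyclic exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The flow of a parallel null vector field on a closed Lorentzian manifold is
shown to be equicontinuous, as conjectured by Mehidi and Zeghib. More
generally, the causal Killing fields with non-equicontinuous flow on closed
Lorentzian manifolds are determined, in every dimension and for smooth
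metrics. They are horocyclic, and the metric has an explicit local form with
three-dimensional fibres of anti-de Sitter type. As applications, we
characterize the closed manifolds that carry a Brinkmann metric and show that
each such metric has a periodic geodesic.
\end{abstract}

\noindent Keywords: Brinkmann spacetimes, parallel null vector fields, Killing
fields, equicontinuity, horocycle flows.

\noindent MSC: 53C50, 53C12, 37C10

\section{Introduction}

This paper concerns closed Lorentzian manifolds $(M,g)$ with a non-zero vector
field $V$ such that
\begin{equation}\label{brink}
\nabla V=0,\qquad g(V,V)=0 .
\end{equation}
These are the compact Brinkmann spacetimes \cite{Br}. The flow of $V$ consists
of isometries. Such a flow is called \emph{equicontinuous} if its closure in
the isometry group is compact, or equivalently if it preserves some Riemannian
metric. Mehidi and Zeghib \cite{MZ} proposed the following.

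\medskip
\noindent\textbf{Conjecture.} \emph{On a compact Brinkmann spacetime the flow
of $V$ is equicontinuous.}
\medskip

The Riemannian analogue is immediate. In Lorentzian signature there are two
difficulties.
\begin{itemize}
\item The stabilizer of a null vector is not compact. The differential of the
flow preserves $V$, but it may contain an unbounded null rotation.
\item This does happen for null \emph{Killing} fields. The horocycle flow of a
closed hyperbolic surface is generated by a null Killing field of an anti-de
Sitter metric on the unit tangent bundle.
\end{itemize}
The question matters for the global theory of these spacetimes.
\begin{itemize}
\item Equicontinuity embeds the flow in a torus action. This determines which
closed manifolds carry a solution of (\ref{brink}); see Corollary \ref{top}.
\item It also gives a periodic geodesic, as Allout and Chaib \cite{AC} observe.
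Their paper of October 2026 records the conjecture as open.
\end{itemize}

Our main result is that the conjecture is true (Theorem \ref{main}). We then
show that horocycle flows are essentially the only obstruction for arbitrary
causal Killing fields (Theorem \ref{classi}). Call $V$ \emph{horocyclic} if $M$
has a smooth three-dimensional foliation and, around each point, coordinates
$(u,v,z,x^a)$ in which the plaques are given by $x^a=\mathrm{const}$,
$V=\partial_v$, and
\begin{equation}\label{horo}
g=g_{ab}(x)\,dx^adx^b+\rho(x)^2\Big(dz^2+2e^{2z}du\,\big(dv+\theta_a(x)dx^a\big)
+\lambda(x)\,e^{4z}du^2\Big),
\end{equation}
with $g_{ab}$ positive definite and $\rho>0$. We prove that a causal Killing
field on a closed Lorentzian manifold fails to be equicontinuous if and only if
it is horocyclic.

A related idea appears in Senovilla's work on second-order symmetric
spacetimes \cite{S}. There, superenergy tensors \cite{Se} replace the missing
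positive definite metric. If the Riemannian conclusion fails, such a tensor
degenerates to a power of a null vector, and its parallelism passes to that
vector. A similar degeneration occurs here asymptotically. If equicontinuity fails,
the superenergy tensor of an observer, transported by the flow and rescaled,
degenerates to $V\otimes V$. The null rotations that cause the degeneration,
once normalized, converge to a null $2$-form $V\wedge e$ that is invariant
under the flow.

The essential step is to make this last convergence uniform on $M$. Under
(\ref{brink}), a positivity argument shows that the null rotations grow at most
like $\sqrt t$. This is exactly the rate needed for a uniform H\"older estimate
on their directions. But a uniform invariant limit forces linear growth, which
is a contradiction. The proof of the conjecture uses only section \ref{gen} and
Proposition \ref{crit}.

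Throughout, $M$ is connected, compact and without boundary, and
$g=\ip{\cdot}{\cdot}$ is $C^\infty$ with signature $(-,+,\dots,+)$. Causal means
$\ip VV\le0$ everywhere. We write $X^\flat=\ip X\cdot$ and
$(X\wedge Y)Z=\ip YZX-\ip XZY$. The flow of $V$ is $\varphi_t$, and
``invariant'' means invariant under $\varphi_t$. Constants, written $C$ or
implied by $O(\cdot)$, never depend on $t$ or on the point of $M$.

\section{Null Killing fields. General results}\label{gen}

We first recall what is known. Mehidi and Zeghib \cite{MZ} proved that compact
Brinkmann spacetimes are geodesically complete. They also established their
conjecture in particular cases, notably when the leaves of $V^\perp$ are
compact; otherwise all these leaves are dense. Hanounah, Kath, Mehidi and
Zeghib \cite{HKMZ} proved it for locally homogeneous plane waves.

For general Killing fields, Zeghib classified the non-equicontinuous flows in
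dimension three \cite{Z1}. In any dimension he associated to them a totally
geodesic null foliation \cite{Z2}. If the flow is part of an isometric action of
$SL(2,\R)$, the metric is locally a warped product with anti-de Sitter fibres
\cite{Gr,Z3}, which is the case $\theta=0$, $\lambda=0$ of (\ref{horo}). Here we
assume no larger group, no homogeneity and no analyticity.

\subsection{The shear of the flow}

Let $V\not\equiv0$ be a null Killing field. It has no zeros. Indeed, at a zero
the skew endomorphism $\nabla V$ would have totally null image, hence rank at
most one; so it would vanish, and $V\equiv0$.

Choose a null vector field $n$ with $\ip nV=1$ and put $S=\{V,n\}^\perp$. We
identify $S$ with $V^\perp/\R V$, on which the flow acts by isometries of a
positive definite metric. Unless stated otherwise, covariant derivatives of
sections of $S$ are projected to $S$. This defines a metric connection on $S$.

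The vector $U=(V-n)/\sqrt2$ is unit timelike. Twice its superenergy tensor,
\[
h=g+2\,U^\flat\otimes U^\flat ,
\]
is a Riemannian metric that agrees with $g$ on $S$. All norms are taken with
$h$.

The field $n_t=\varphi_t^*n$ is null and $\ip{n_t}V=1$. Therefore
\begin{equation}\label{nt}
n_t=n-c_t-\tfrac12|c_t|^2V=\exp(V\wedge c_t)\,n
\end{equation}
for a section $c_t$ of $S$, which we call the \emph{shear}. Likewise
$\varphi_t^*S$ consists of the vectors
$X_t=X+\ip{c_t}XV=\exp(V\wedge c_t)X$ with $X\in S$. With $\sigma=-[V,n]$ we
have
\begin{equation}\label{cocycle}
c_{t+t'}=c_t+\varphi_t^*c_{t'},\qquad
\partial_tc_t=\varphi_t^*\sigma,\qquad |c_t|\le C|t| .
\end{equation}
In particular $c_{-t}=-\varphi_{-t}^*c_t$, so estimates need only be proved for
$t>0$. We shall also use the following consequence of the compactness of $M$:
\begin{equation}\label{bounded}
\text{a smooth invariant tensor field has bounded components in the frames }
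(V,n_t,X_t),\ |X|=1 .
\end{equation}

\begin{lemma}\label{proper}
If the flow is not equicontinuous, then $\min_M|c_t|\to\infty$ as
$|t|\to\infty$.
\end{lemma}

\begin{proof}
The isometry group is a Lie group that acts properly on the bundle of
orthonormal frames (see e.g.\ \cite[\S2.2]{Fr}). Suppose that $|t_k|\to\infty$
and $|c_{t_k}(x_k)|$ is bounded. Then $\varphi_{t_k}$ takes a bounded sequence
of frames to a bounded sequence of frames, so it has a convergent subsequence.
A one-parameter subgroup of a Lie group is either properly embedded or
relatively compact. Hence the flow is equicontinuous.
\end{proof}

\emph{From here to the end of section \ref{growth} the flow is assumed not to be
equicontinuous.}

\subsection{The degenerate limit}

By (\ref{nt}) and Lemma \ref{proper}, the tensors $4|c_t|^{-4}\varphi_t^*h$
converge uniformly to $V^\flat\otimes V^\flat$. The null direction of the limit
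inherits a parallelism. This is a special case of Zeghib's theorem \cite{Z2},
and we include a short proof.

\begin{lemma}\label{twist}
There is a smooth invariant section $\tau$ of $S$ such that
\begin{equation}\label{nablaV}
\nabla_YV=(V\wedge\tau)Y=\ip\tau YV-\ip VY\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $X\perp V$ with $|X|=1$. Then $|d\varphi_tX|=O(|c_t|)$. Since $\nabla n$
takes values in $\R n\oplus S$, the vector $\nabla_Xn_t$ is a multiple of $n_t$
plus $Z+\ip{c_t}ZV$, where $Z\in S$ and $|Z|=O(|c_t|)$. Modulo $n_t$ we have
$V\equiv2(n-c_t)/|c_t|^2$. So $\nabla_Xn_t$ has size $O(|c_t|)$ modulo $n_t$,
while $|n_t|$ is of order $|c_t|^2$.

Thus the line fields $\R n_t$ converge uniformly to $\R V$, and their covariant
derivatives along $V^\perp$ converge uniformly to zero. It follows that $\R V$
is parallel along curves tangent to $V^\perp$. The skew endomorphism $\nabla V$
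therefore maps $V^\perp$ into $\R V$, so it equals $V\wedge\tau$ for a vector
$\tau$ that is unique modulo $V$. Finally $\ip{\nabla V}V=0$ gives
$\tau\perp V$.
\end{proof}

The Brinkmann case is $\tau=0$. In general $dV^\flat=2\tau^\flat\wedge V^\flat$.
Hence $V^\perp$ is tangent to a smooth foliation $\F$ of codimension one, and
$\tau^\flat$ is closed on its leaves. The linear holonomy of a loop in a leaf is
$\exp(\pm2\oint\tau^\flat)$. A subset of $M$ is \emph{saturated} if it is a union
of leaves of $\F$.

\subsection{A transport identity}

The derivative of $c_t$ transverse to $\F$ contains a term quadratic in $c_t$,
even when $\tau=0$. We remove it by letting $t$ vary with the point.

\begin{lemma}\label{transport}
Let $x(r)$ be a curve with velocity $Y$. Let $t(r)$ solve
\begin{equation}\label{tprime}
t'=\ip aY+\tfrac12\ip VY|a|^2,\qquad\text{where }a(r)=c_{t(r)}(x(r)).
\end{equation}
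Then the covariant derivative of $a$ along the curve is
\begin{equation}\label{aprime}
a'=-\ip aY\tau-\big(\ip\tau Y+\ip VY\ip\tau a\big)a
+O\big(|Y|+|\ip VY|\,|a|\big).
\end{equation}
If $Y\perp V$ and $t(0)>0$, then $t(r)$ exists and is positive along the whole
curve.
\end{lemma}

\begin{proof}
Fix $t$ and write $c=c_t$. Let $B(Y)$ be the $S$-component of $\nabla_Yn$, and
let $B_t=\varphi_t^*B$. We compute the $S$-component of $\nabla_Yn_t$ in two
ways. Differentiating (\ref{nt}) gives
\[
B(Y)-\nabla_Yc+\tfrac12|c|^2\ip VY\tau .
\]
On the other hand $\nabla_Yn_t\in\R n_t\oplus\varphi_t^*S$, and the coefficient
of $n_t$ is $-\ip{n_t}{\nabla_YV}=-\ip\tau Y-\ip VY\ip\tau c$. So the same
component equals
\[
B_t(Y)+\big(\ip\tau Y+\ip VY\ip\tau c\big)c .
\]
Now $B(V)=-\sigma-\tau$. In the frame $(V,n_t,X_t)$ the $V$-component of $Y$ is
\[
\ip{n_t}Y=\ip nY-\Theta,\qquad \Theta=\ip cY+\tfrac12\ip VY|c|^2 ,
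\]
and its other components are $O(|Y|+|\ip VY||c|)$. Therefore
$B_t(Y)=\Theta(\varphi_t^*\sigma+\tau)+O(|Y|+|\ip VY||c|)$. Comparing the two
expressions,
\[
\nabla_Yc+\Theta\,\partial_tc=-\ip cY\tau-\big(\ip\tau Y+\ip VY\ip\tau c\big)c
+O\big(|Y|+|\ip VY||c|\big).
\]
This is (\ref{aprime}). If $Y\perp V$, then $|t'|\le C|Y||t|$ by
(\ref{cocycle}), which gives the last assertion.
\end{proof}

For $\tau=0$ the bound on $a'$ is linear in $a$. A linearity of the same kind, in
the geodesic equation, underlies the completeness theorem of \cite{MZ}.

\section{Growth of the shear}\label{growth}

\subsection{Square-root growth is impossible}

\begin{prop}\label{crit}
Let $L$ be either $M$ or a compact leaf of $\F$. The two estimates
\begin{equation}\label{slow}
|\ip\tau{c_t}|\le C,\qquad |c_t|\le C\big(1+\sqrt{|t|}\big)
\end{equation}
cannot both hold on $L$ for all $t$.
\end{prop}

\begin{proof}
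Suppose that they hold, and take $T$ so large that $|c_T|\ge1$ everywhere. Let
$x(r)$, $0\le r\le1$, be a curve in $L$ of unit speed, and put
$m=|c_T(x(0))|$. We compare vectors of $S$ along the curve by parallel
transport.

Solve (\ref{tprime}) with $t(0)=T$. By the first estimate in (\ref{slow}),
equation (\ref{aprime}) gives $|a'|\le C(1+|a|)$. Hence the solution exists up
to $r=1$, and
\[
|a(r)-a(0)|\le Cr\,m,\qquad |t(r)-T|\le Cr\,m^2 .
\]
By (\ref{cocycle}) and the second estimate in (\ref{slow}),
\[
|a(r)-c_T(x(r))|=\big|c_{t(r)-T}\big(\varphi_Tx(r)\big)\big|\le C(1+\sqrt r\,m).
\]
Thus the unit sections $e_T=c_T/|c_T|$ satisfy
\begin{equation}\label{holder}
|e_T(x(r))-e_T(x(0))|\le C\sqrt r+\frac{C}{\min_M|c_T|}.
\end{equation}
The last term tends to zero by Lemma \ref{proper}. Choose $T_k\to+\infty$ such
that $e_{T_k}$ converges on a countable dense subset of $L$. By (\ref{holder})
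it converges uniformly on $L$ to a continuous unit section $e$.

For fixed $t$ we have $\varphi_t^*c_T-c_T=\varphi_T^*c_t-c_t=O(|t|)$. Dividing by
$|c_T|$ shows that $e$ is invariant. Uniform convergence provides one $T>0$ with
$\ip{c_T}e\ge1$ everywhere on $L$. Then, for every positive integer $j$,
\[
\ip{c_{jT}}e=\sum_{i=0}^{j-1}\ip{c_T}e\circ\varphi_{iT}\ \ge\ j .
\]
This contradicts $|c_{jT}|\le C(1+\sqrt{jT})$.
\end{proof}

\subsection{Directions available to the shear}

The rest of this section is needed only when $\tau\ne0$. Along the leaves of
$\F$ define a connection on $S$ and a bilinear form by
\begin{align*}
\hn_Xy&=\nabla_Xy+\ip yX\tau+\ip\tau Xy,\\
\Delta(X,y)&=\ip{\nabla_X\tau}y+\ip\tau X\ip\tau y-|\tau|^2\ip Xy .
\end{align*}
The form $\Delta$ is symmetric on $S$ because $\tau^\flat$ is closed on the
leaves, and $\Delta(V,\cdot)=0$ because $\tau$ is invariant. For any section $y$
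of $S$ along a curve with velocity $X\perp V$,
\begin{equation}\label{tauy}
\ip\tau y'=\Delta(X,y)-2\ip\tau X\ip\tau y+\ip\tau{\hn_Xy}.
\end{equation}

\begin{lemma}\label{delta}
The form $\Delta(c_t,\cdot)$ is bounded. Consequently, along a curve with velocity
$X\perp V$, the quantities $t$, $a$ of Lemma \ref{transport} and
$\psi=\ip\tau a$ satisfy
\begin{equation}\label{leaf}
t'=\ip aX,\qquad \hn_Xa=O(|X|),\qquad \psi'=-2\ip\tau X\psi+O(|X|).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{nablaV}), $\nabla_Y(\nabla V)=V\wedge\Psi Y$. Here
$\Psi Y=\nabla_Y\tau+\ip\tau Y\tau$, with the unprojected derivative. We have
$\ip{\Psi Y}V=\ip VY|\tau|^2$, and $\ip{\Psi V}X=0$ for $X\in S$. Hence
\[
\ip{(V\wedge\Psi n_t)X_t}{n_t}=\ip{\Psi n_t}{X_t}=\ip{\Psi n}X-\Delta(c_t,X).
\]
The left side is bounded for $|X|=1$, by (\ref{bounded}) applied to
$\nabla\nabla V$. Now (\ref{leaf}) follows from (\ref{tprime}), (\ref{aprime})
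and (\ref{tauy}).
\end{proof}

Let $I_x\subset S_x$ consist of the vectors whose $\hn$-parallel transport along
every path in the leaf lies in $\ker\Delta$. Put $I^0=I\cap\tau^\perp$. By
definition $\hn$-transport preserves $I$, and by (\ref{tauy}) it preserves $I^0$.

\begin{lemma}\label{I}
The rank of $I$ is upper semicontinuous, and $I_x$ contains every limit of
$c_t(x)/|c_t(x)|$ as $t\to\infty$. If $L$ is $M$ or a compact leaf and $I$ has
constant rank on $L$, then $I$ is smooth on $L$ and $c_t$ stays at bounded
distance from $I$ on $L$.
\end{lemma}

\begin{proof}
For a path $\gamma$ in a leaf, let $\Lambda_\gamma$ be $\hn$-transport along
$\gamma$ followed by $\Delta$. By Lemma \ref{delta}, $\Lambda_\gamma c_t$ is
bounded in terms of the length of $\gamma$. This gives the assertion on limits.

The space $I_x$ is the common kernel of finitely many $\Lambda_\gamma$. Extend
these paths to smooth families of paths in the leaves, starting at the points
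$y$ near $x$. We obtain a linear map $\Lambda(y)$, smooth in $y$, with
$I_y\subset\ker\Lambda(y)$ and $\dim\ker\Lambda(y)\le\dim I_x$. This proves
semicontinuity.

If the rank is constant on $L$, then $I=\ker\Lambda$ near $x$ in $L$. So $I$ is
smooth there, and the distance from $c_t$ to $I$ is locally
$O(|\Lambda c_t|)=O(1)$. Compactness of $L$ finishes the proof.
\end{proof}

\begin{lemma}\label{flat}
Every unit vector of $I^0$ is the initial velocity of a curve in a leaf, defined
for all $r\in\R$, along which
\begin{equation}\label{second}
t''=-\psi+O(1),\qquad\psi'=O(1).
\end{equation}
\end{lemma}

\begin{proof}
Solve $x'=X\in S$, $\hn_XX=0$. The velocity remains in $I^0$, so $\ip\tau X=0$
and $\nabla_XX=-|X|^2\tau$. Thus $|X|=1$, and the solution is complete. Now
differentiate $t'=\ip aX$ and use (\ref{leaf}).
\end{proof}

\subsection{Linear and sublinear growth}

For large $t>0$ put $m_t=|c_t|$ and $s_t=\ip\tau{c_t}/m_t$.

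\begin{lemma}\label{sphere}
For each $\delta>0$ there is $C_\delta$ with the following property. If
$t\ge C_\delta$, then at every point where $|s_t|\ge\delta$ or $m_t\ge\delta t$,
\[
|m_t+2ts_t|\le C_\delta\log t .
\]
\end{lemma}

\begin{proof}
Fix $T_0>0$ such that $m_r\ge1$ everywhere for $r\ge T_0$. Solve
$x'(r)=c_r/m_r^2$ for $r\ge T_0$, with $x(t)$ the given point. Along this curve
$t(r)=r$ solves (\ref{tprime}). Write $m$ and $s$ for the values of $m_r$ and
$s_r$ at $x(r)$. Equations (\ref{leaf}) give $m'=-2s+O(1/m)$ and
$\psi'=-2s^2+O(1/m)$. Since $s=\psi/m$ and $m\le Cr$, it follows that
\begin{equation}\label{ms}
m'=-2s+O(1/m),\qquad s'=O(1/m^2),\qquad (m+2rs)'=O(r/m^2).
\end{equation}

Suppose first that $|s(t)|\ge\delta$. Take a large constant
$\mu>\max_Mm_{T_0}$, depending on $\delta$. By Lemma \ref{proper} there is
$T_\delta$ such that $m_r>\mu$ everywhere for $r>T_\delta$. Let $t>T_\delta$, and
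move from $r=t$ in the direction in which $m$ decreases. As long as
$|s|\ge\delta/2$ and $m\ge\mu$, we have $|m'|\ge\delta/2$. So $s$ changes by at
most
\[
\frac C\delta\int_\mu^\infty\frac{dm}{m^2}<\frac\delta2 .
\]
Therefore $m$ decreases all the way to $\mu$. It reaches this value at some
$r_1\in[T_0,T_\delta]$, so the motion was towards smaller $r$. On $[r_1,t]$ we
then have $m\ge\mu+\delta(r-r_1)/2\ge r/C_\delta$. Integration of the last
equation in (\ref{ms}) gives the claim.

Suppose now that $m(t)\ge\delta t$. Decrease $r$ until $m=\delta t/2$ for the
first time. On this interval $s$ changes by at most $C_\delta/t$. The first
equation in (\ref{ms}) then gives $\delta t/2\le2|s(t)|t+C_\delta$. Thus
$|s(t)|\ge\delta/5$ for large $t$, and the first case applies.
\end{proof}

\begin{prop}\label{dich}
The set $Z=\{x:\ c_t(x)/t\to0\text{ as }t\to+\infty\}$ is closed and saturated.
\begin{enumerate}
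\item[(i)] On $Z$, both $m_t/t$ and $s_t$ tend to zero uniformly.
\item[(ii)] If $Z$ is empty, there is $\delta>0$ such that
$\ip\tau{c_t}\le-\delta t$ on $M$ for all large $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p_t=c_t/t$ and
\[
\varepsilon_t=|p_t+\tau|^2-|\tau|^2=m_t(m_t+2ts_t)/t^2 .
\]
By Lemma \ref{sphere}, $\varepsilon_t\to0$ uniformly, and
$|\varepsilon_t|\le C_\delta t^{-1}\log t$ wherever $|p_t|\ge\delta$. So $p_t$
lies close to a sphere, and we can use strict convexity.

Let $t\le t_1\le3t$ and $\vartheta=t/(t+t_1)$. By (\ref{cocycle}),
$p_{t+t_1}=\vartheta p_t+(1-\vartheta)\varphi_t^*p_{t_1}$. Since $\tau$ is
invariant,
\[
\vartheta(1-\vartheta)\,|p_t-\varphi_t^*p_{t_1}|^2
=\vartheta\varepsilon_t+(1-\vartheta)\,\varepsilon_{t_1}\circ\varphi_t
-\varepsilon_{t+t_1}.
\]
Hence the three vectors $p_t$, $\varphi_t^*p_{t_1}$ and $p_{t+t_1}$ are uniformly
close for large $t$. Where $|p_t|\ge\delta$, all three have norm at least
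$\delta/2$, and the same identity gives
$|p_{t+t_1}-p_t|\le C_\delta t^{-1/3}$.

Every $T\ge2t$ is reached from $t$ by successive multiplications by numbers in
$[2,4]$, and the resulting errors are bounded by a geometric series. Thus, for
$t$ large in terms of $\delta$,
\begin{equation}\label{persist}
|p_t(x)|\ge2\delta\quad\Longrightarrow\quad
|p_T(x)|\ge\delta\ \text{ for all }T\ge2t .
\end{equation}
It follows that $M\setminus Z$ is open and that $p_t\to0$ uniformly on $Z$. Lemma
\ref{sphere} then shows that $s_t\to0$ uniformly on $Z$.

Along a fixed path in a leaf, and for large $t(0)$, equations (\ref{leaf}) change
$t$ and $|a|$ by bounded factors. So $M\setminus Z$ is saturated.

If $Z$ is empty, (\ref{persist}) and compactness give a positive lower bound for
$|p_t|$, valid on $M$ for all large $t$. Then (ii) follows from
$2\ip\tau{p_t}=\varepsilon_t-|p_t|^2$.
\end{proof}

\section{Main results}

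We begin with the conjecture. In view of Proposition \ref{crit}, only the
square-root bound is missing. It comes from Glaeser's inequality \cite{Gl}: a
function $f\ge0$ on $\R$ with $|f''|\le C$ satisfies $f'^2\le2Cf$. Indeed, the
quadratic $f(r_0)+f'(r_0)r+Cr^2/2$ is non-negative for all $r$.

\begin{theorem}\label{main}
The flow of a parallel null vector field on a closed Lorentzian manifold is
equicontinuous.
\end{theorem}

\begin{proof}
Suppose not. The previous results apply with $\tau=0$. Let $x_0\in M$, let
$T>0$, and let $X_0\in S_{x_0}$ be a unit vector. Solve $x'=X$, with $X$ a
parallel section of $S$ along the curve and $X(0)=X_0$. The solution is defined
for all $r\in\R$, since the unit sphere bundle of $S$ is compact.

Apply Lemma \ref{transport} with $t(0)=T$. Then $t(r)>0$ for all $r$, and
\[
t'=\ip aX,\qquad t''=\ip{a'}X=O(1).
\]
Glaeser's inequality gives $\ip{c_T(x_0)}{X_0}^2\le CT$. Thus
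$|c_t|\le C\sqrt{|t|}$ on $M$. This contradicts Proposition \ref{crit}.
\end{proof}

\begin{coro}\label{top}
A closed connected manifold carries a Lorentzian metric with a non-zero parallel
null vector field if and only if it has a circle action without fixed points and
a submersion onto $S^1$ that is constant on the orbits.
\end{coro}

\begin{proof}
We use an equivariant form of Tischler's argument \cite{Ti}. By Theorem
\ref{main}, the closure of the flow is a torus. Let $\mathfrak t$ be its Lie
algebra. A closed invariant $1$-form is constant on each $\xi\in\mathfrak t$. This
defines a linear map $H^1(M,\R)\to\mathfrak t^*$, which is rational because it is
given by periods over closed orbits. Every class has an invariant
representative. Hence $V^\flat$ can be approximated by closed invariant forms
$\alpha$ without zeros and with rational periods.

If $V^\flat$ vanishes on $\mathfrak t$, choose $[\alpha]$ in the kernel of the
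above map. Otherwise $\ker\alpha\cap\mathfrak t$ is a rational hyperplane close to
$\ker V^\flat\cap\mathfrak t$, which contains $V$. In both cases there is a
rational $\xi\in\mathfrak t$ close to $V$ with $\alpha(\xi)=0$. Then $\xi$
generates the required action, and a multiple of $\alpha$ is the differential of
the required submersion.

Conversely, let $\xi$ generate the action and let $\alpha$ be the differential of
the submersion. Take a Riemannian metric $k$ preserved by the action, with
$k(\xi,\xi)=1$, and put $\beta=k(\xi,\cdot)$. Let $k_0$ be $k$ composed with the
orthogonal projection onto $\ker\alpha\cap\ker\beta$. For the Lorentzian metric
$2\alpha\beta+k_0$, the field $\xi$ is null and Killing, and $\xi^\flat=\alpha$ is
closed. So $\xi$ is parallel.
\end{proof}

\begin{coro}
Every compact Brinkmann spacetime has a non-constant periodic geodesic.
\end{coro}

\begin{proof}
This is the implication noted in \cite{AC}. The Killing field $\xi$ found above
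has periodic flow and no zeros. Its orbit through a critical point of
$\ip\xi\xi$ is a geodesic.
\end{proof}

We return to general null Killing fields. The idea is to repeat the proof of
Theorem \ref{main} on a minimal set of $\F$, that is, a minimal non-empty closed
saturated subset. Such a set is a compact leaf, or all of $M$, or else it is
called exceptional. We use Sacksteder's theorem \cite{Sa}: an exceptional minimal
set of a $C^2$ foliation of codimension one on a closed manifold contains a leaf
with non-trivial linear holonomy.

\begin{theorem}\label{linear}
Let $V$ be a null Killing field with non-equicontinuous flow on a closed
Lorentzian manifold. Then there is $\delta>0$ such that
$\ip\tau{c_t}\le-\delta t$ on $M$ for all large $t$.
\end{theorem}

\begin{proof}
By Proposition \ref{dich} we must show that $Z$ is empty. Suppose that it is not,
and take a minimal set $L\subset Z$.

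\emph{Step 1: $L$ is a compact leaf or $M$.} Consider a loop in a leaf of $L$,
based at $x$ and with velocity $X$. Apply (\ref{leaf}) with a large initial value
$T$, and call $T_1$ the final value of $t$. Then $|T_1-T|=O(m_T(x))$, with a
constant depending on the loop. By (\ref{cocycle}) and Proposition
\ref{dich}(i), $m_{T_1}(x)/m_T(x)\to1$ as $T\to\infty$. On the other hand
\begin{equation}\label{loga}
(\log|a|)'=-\ip\tau X-\frac{\psi}{|a|}\,\frac{\ip aX}{|a|}+O\Big(\frac{|X|}{|a|}\Big),
\end{equation}
and $\psi/|a|\to0$ by the same proposition. Hence $\oint\tau^\flat=0$. All linear
holonomy in $L$ is therefore trivial, and $L$ is not exceptional.

By minimality and semicontinuity, $I$ has constant rank on $L$, so Lemma \ref{I}
applies. Let $\tau_I$ be the orthogonal projection of $\tau$ onto $I$. Its zero
set in $L$ is closed, and it is saturated because it is the set where $I=I^0$.
Thus $\tau_I$ vanishes everywhere on $L$ or nowhere.

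\emph{Step 2: $\ip\tau{c_t}$ is bounded on $L$.} If $\tau_I=0$, this follows from
Lemma \ref{I}. Otherwise follow an integral curve of $X=-\tau_I$. Whenever
$|\psi|$ exceeds a sufficiently large constant, $|a|$ and $t$ are large and
$\psi/|a|$ is small. Then (\ref{leaf}) and (\ref{loga}) give
\[
(\log|\psi|)'\ge\tfrac74|\tau_I|^2,\qquad(\log|a|)'\le\tfrac54|\tau_I|^2 .
\]
If $|\psi(0)|$ exceeded that constant, these inequalities would hold for all
$r\ge0$. Then $|\psi|/|a|$ would tend to infinity, although it is at most
$|\tau|$.

\emph{Step 3: the square-root bound.} By Step 2 and Lemma \ref{I}, $c_t$ stays at
bounded distance from $I^0$ on $L$. Along the curves of Lemma \ref{flat} we now
have $t>0$ and $t''=O(1)$. By Glaeser's inequality the $I^0$-component of $c_t$
is $O(\sqrt t)$. So (\ref{slow}) holds on $L$, contrary to Proposition
\ref{crit}.
\end{proof}

It remains to obtain the metric from this linear growth. We isolate two lemmas,
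both under the hypotheses of Theorem \ref{linear}.

\begin{lemma}\label{omega}
The bundle $I$ is spanned by a smooth invariant unit section $e$ with
$s:=\ip\tau e>0$. For $X\perp V$,
\begin{equation}\label{nablae}
\nabla_Xe=-\ip eX(\tau-se),\qquad X(s)=-s\,\ip{\tau-se}X .
\end{equation}
The null rotation $\omega=V\wedge e$ annihilates every smooth invariant tensor
field.
\end{lemma}

\begin{proof}
Suppose that $I^0\ne0$ at some point. Take a curve as in Lemma \ref{flat}, with
$t(0)=T$. For fixed $r>0$ and $T\to\infty$, equations (\ref{second}) and Theorem
\ref{linear} give
\[
t(r)\ge T\big(1-Cr+\tfrac14\delta r^2\big),\qquad|\psi(r)|\le CT,
\]
with $C$ independent of $r$. If $r$ is large, this contradicts
$|\psi(r)|\ge\delta\,t(r)$. Hence $I^0=0$.

By Lemma \ref{I}, $I$ is nowhere zero. It therefore has rank one and is smooth.
This defines $e$. Equations (\ref{nablae}) follow from $\hn_Xe\in\R e$, $|e|=1$
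and $\Delta(X,e)=0$.

Fix a point. By Lemma \ref{I}, $c_t=\mu_te+O(1)$ with $|\mu_t|\to\infty$. Null
rotations about $V$ commute. So (\ref{bounded}) shows that
$\exp(-\mu_t\omega)\cdot A$ is bounded for every smooth invariant tensor field
$A$. This expression is a polynomial in $\mu_t$. It is therefore constant, and
$\omega\cdot A=0$.
\end{proof}

From now on derivatives are unprojected. Represent $e$ locally by any vector
field in $V^\perp$, and let $N\perp e$ satisfy $\ip NV=1$. Define
\[
P=\operatorname{span}(V,e,\nabla_Ne),\qquad Q=P^\perp .
\]
Since $\ip{\nabla_Ne}V=s\ne0$, the space $P$ is Lorentzian and three-dimensional.
By (\ref{nablae}), another choice of $N$ changes $\nabla_Ne$ by a multiple of
$V$. Replacing $(e,N)$ by $(e+fV,N-fe)$ changes it by $-fse$ modulo $V$. Thus $P$
and $Q$ are well defined, smooth and invariant. We may now take $N\in P$.

The next lemma is a scaling argument, analogous to the use of homothetic fields
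in \cite[\S2.3]{S}.

\begin{lemma}\label{basic}
The distribution $P$ is integrable. There is an invariant section $\xi$ of $Q$
such that, for sections $Y,W$ of $P$ and $X,X'$ of $Q$,
\begin{equation}\label{II}
(\nabla_YW)^Q=-\ip YW\,\tau^Q+\ip VY\ip VW\,\xi,\qquad(\nabla_XX')^P\in\R V .
\end{equation}
Every smooth invariant tensor field on $Q$ descends to the local spaces of leaves
of $P$.
\end{lemma}

\begin{proof}
The two second fundamental forms in (\ref{II}) are invariant tensors, so $\omega$
annihilates them. Now $\omega$ is zero on $Q$, and its kernel in $P$ is $\R V$.
This gives the second relation.

The bilinear forms on $P$ annihilated by $\omega$ are spanned by $g$,
$V^\flat\wedge e^\flat$ and $V^\flat\otimes V^\flat$. The second of these does not
occur in $(\nabla_YW)^Q$, because $\nabla_Ne\in P$. The coefficient of the first
is read from (\ref{nablaV}). This proves (\ref{II}). The resulting expression is
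symmetric, so $P$ is integrable.

Let $D_YX=[Y,X]^Q$ be the Bott connection, which is flat along the leaves of $P$.
Let $A$ be a smooth invariant tensor field on $Q$. Since $\omega$ annihilates
$DA$, we have $DA=V^\flat\otimes A'$, with $A'$ again smooth and invariant. The
same reasoning applied to $A'$ gives $D_eA'=0$. By flatness,
\[
0=dV^\flat(e,N)\,A'+D_eA'=2sA' .
\]
Hence $DA=0$.
\end{proof}

We can now collect the results in one statement.

\begin{theorem}\label{classi}
Let $V\not\equiv0$ be a causal Killing field on a closed connected Lorentzian
manifold. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] The flow of $V$ is equicontinuous.
\item[(ii)] $V$ is horocyclic, so that the metric has the local form
(\ref{horo}).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $V$ is timelike at some point. Along the orbit of that point the flow
preserves a timelike vector of constant length, so its differential is bounded
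there. The argument of Lemma \ref{proper} then gives (i). We may therefore assume
that $V$ is null and that (i) fails.

\emph{The base.} Let $\mathcal B$ be a local space of leaves of $P$. By Lemma
\ref{basic}, the metric of $Q$ descends to a Riemannian metric $g_{ab}$ on
$\mathcal B$. The function $\rho=1/s$ and the field $\xi$ descend as well. By
(\ref{nablae}), $\tau^Q$ is the gradient of $\log\rho$.

\emph{The fibres.} On a plaque of $P$ put $\hat g=\rho^{-2}g|_P$ and
$k=\hat g(V,\cdot)$. Since $k\wedge dk=0$, we can write $k=e^{2z}du$ locally. The
formula for $dV^\flat$ gives $V(z)=0$ and $(\rho e)(z)=1$, where $\rho e$ has unit
length for $\hat g$. Complete $(u,z)$ by a coordinate $v$ with $V=\partial_v$.
After adding a function of $(u,z)$ to $v$, we obtain
\[
\hat g=dz^2+e^{2z}\big(2\,du\,dv+H(u,z)\,du^2\big).
\]
The Ricci tensor of this metric satisfies
\[
\widehat{\mathrm{Ric}}+2\hat g=-\tfrac12e^{2z}(H_{zz}+2H_z)\,du^2=-4\lambda\,k\otimes k ,
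\]
where the last equality defines $\lambda$. This is a smooth invariant function on
$M$, so it descends to $\mathcal B$.

Subtracting $\mu\,k\otimes k$ from $\hat g$, with $\mu$ constant, replaces $H$ by
$H-\mu e^{2z}$ and $\lambda$ by $\lambda-\mu$. Thus
$g_0=\hat g-\lambda\,k\otimes k$ is the only metric of this family with constant
curvature $-1$. For $g_0$ the derivative of $V$ is $V\wedge\partial_z$. A Killing
field is determined by its value and derivative at one point, and the local
isometries of a space of constant curvature are transitive on frames. Hence
$(g_0,V)$ is locally isomorphic to
\begin{equation}\label{ads}
\big(dz^2+2e^{2z}du\,dv,\ \partial_v\big).
\end{equation}

\emph{The gluing.} Let $X$ be the lift to $Q$ of a vector field on $\mathcal B$.
Its flow permutes the plaques and commutes with $V$. On the plaques, (\ref{II})
gives
\[
\mathcal L_X\hat g=-2\rho^2\ip\xi X\,k\otimes k,\qquad\mathcal L_Xk=0 ,
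\]
and the coefficient $\rho^2\ip\xi X$ is constant on each of them. So the flow of
$X$ changes $\hat g$ by a constant multiple of $k\otimes k$. By the uniqueness
just noted, it preserves $g_0$.

Lifting radial lines of $\mathcal B$, we identify a neighbourhood in $M$ with the
product of a ball in $\mathcal B$ and an open piece of (\ref{ads}). In this
product the lift of $\partial_a$ is $\partial_a+A_a(x)$. Here $A_a(x)$ belongs to
the Lie algebra $\mathfrak z$ of Killing fields of $g_0$ that commute with $V$.

By the second relation in (\ref{II}), the curvature of the connection form $A$
consists of Killing fields pointwise proportional to $V$. These are constant
multiples of $V$. So $A$ is flat modulo the central ideal
$\R V\subset\mathfrak z$. A local gauge transformation then gives
$A_a=-\theta_a(x)V$, and the metric takes the form (\ref{horo}). This proves (ii).

\emph{The cases are exclusive.} In (\ref{horo}), let $\tau^P$ be the component of
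$\tau$ tangent to the plaques. Modulo $V$ we have
$\partial_z=\tau^P/|\tau^P|^2$, so this class is globally defined and invariant.
If the flow were equicontinuous, averaging would give an invariant vector field
$E$ representing it. Locally $E=\partial_z+f\partial_v$ with $\partial_vf=0$. The
volume density is $\rho^3e^{2z}\sqrt{\det g_{ab}}$, so
$\operatorname{div}E=2$. This is impossible on a closed manifold.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Case (ii) occurs in every dimension at least three. Take a horocycle flow on
a compact quotient of $SL(2,\R)$, and form the product with a closed Riemannian
manifold.
\item There is no intermediate growth. By (\ref{nt}), (\ref{cocycle}) and Theorem
\ref{linear}, the norm of $d\varphi_t$ is either bounded or, for large $|t|$,
comparable to $t^2$ at every point.
\item For the metric (\ref{horo}), with $\Delta_{\mathcal B}$ the Laplacian of
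$g_{ab}$,
\[
\mathrm{Ric}(V,\cdot)=-\Box(z+\log\rho)\,V^\flat
=-\big(\Delta_{\mathcal B}\log\rho+3|d\log\rho|^2+2\rho^{-2}\big)V^\flat .
\]
The coefficient of $V^\flat$ is negative at a minimum of the global function
$\rho=1/|\tau^P|$. Hence every causal Killing field on a closed Einstein spacetime
with non-negative cosmological constant has equicontinuous flow.
\end{enumerate}

\section{Future work and open problems}

The line element (\ref{horo}) is local. In dimension three the closed examples are
described in \cite{Z1}. In higher dimensions one would like to know which data
$(g_{ab},\rho,\theta,\lambda)$ and which holonomy groups occur on closed
manifolds.

The proof of Theorem \ref{main} uses the Lorentzian signature in two ways: the
metric of $V^\perp/\R V$ is definite, and the orbits of $V$ are one-dimensional,
so that the separation $t(r)$ has a sign. It would be interesting to know whether
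$q$ independent parallel fields spanning a totally null distribution, on a closed
manifold of index $q$, always generate an equicontinuous action. The first
property survives in that setting, but Glaeser's inequality needs a substitute.

\begin{thebibliography}{99}

\bibitem{AC} S. Allout and S. Chaib, Closed geodesics on compact semi-Riemannian
manifolds, arXiv:2610.23552.

\bibitem{Br} H. W. Brinkmann, Einstein spaces which are mapped conformally on each
other, \emph{Math. Ann.} \textbf{94} (1925) 119--145.

\bibitem{Fr} C. Frances, Isometry group of Lorentz manifolds: a coarse
perspective, arXiv:2102.09213.

\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable,
\emph{Ann. Inst. Fourier} \textbf{13} (1963) 203--210.

\bibitem{Gr} M. Gromov, Rigid transformations groups, in \emph{G\'eom\'etrie
diff\'erentielle}, Travaux en Cours 33, Hermann, Paris (1988) 65--139.

\bibitem{HKMZ} M. Hanounah, I. Kath, L. Mehidi and A. Zeghib, Topology and
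dynamics of compact plane waves, \emph{J. Reine Angew. Math.} (2025).

\bibitem{MZ} L. Mehidi and A. Zeghib, On completeness and dynamics of compact
Brinkmann spacetimes, arXiv:2205.07243.

\bibitem{Sa} R. Sacksteder, Foliations and pseudogroups, \emph{Amer. J. Math.}
\textbf{87} (1965) 79--102.

\bibitem{Se} J. M. M. Senovilla, Super-energy tensors, \emph{Class. Quantum Grav.}
\textbf{17} (2000) 2799--2842.

\bibitem{S} J. M. M. Senovilla, Second-order symmetric Lorentzian manifolds: I.
Characterization and general results, \emph{Class. Quantum Grav.} \textbf{25}
(2008) 245011.

\bibitem{Ti} D. Tischler, On fibering certain foliated manifolds over $S^1$,
\emph{Topology} \textbf{9} (1970) 153--154.

\bibitem{Z1} A. Zeghib, Killing fields in compact Lorentz 3-manifolds,
\emph{J. Differential Geom.} \textbf{43} (1996) 859--894.

\bibitem{Z3} A. Zeghib, Sur les espaces-temps homog\`enes, \emph{Geom. Topol.
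Monogr.} \textbf{1} (1998) 551--576.

\bibitem{Z2} A. Zeghib, Isometry groups and geodesic foliations of Lorentz
manifolds. Part I: Foundations of Lorentz dynamics, \emph{Geom. Funct. Anal.}
\textbf{9} (1999) 775--822.

\end{thebibliography}

\end{document}
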